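\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Pfin}{\mathcal{P}_\omega}
\newcommand{\Dist}{\mathcal{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Act}{\mathcal{A}}
\newcommand{\sub}[1]{\langle #1\rangle}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}

\begin{document}

\title{The Only Equational Obstruction Over the Powerset Monad Is One You Can Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Only Equational Obstruction Is One You Can Count}
\institute{}
\maketitle

\begin{abstract}
We determine all sets of finitary equations that prevent a monad from
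distributing over nondeterminism. Our main result says that every finitary monad
with a distributive law over the finite powerset monad has a morphism to the
multiset monad. Hence a set of equations rules out a distributive law if and only
if it cannot be balanced by giving natural-number weights to argument places. For
the full powerset monad the same criterion holds with the weight $\infty$
allowed. Both criteria apply to monads of any size and to arbitrary laws.
We also show that no nontrivial monad with a Taylor term distributes over the
distribution, list, multiset or quantale-valued powerset monads. For
distributions there is a converse: every finitary affine monad without a Taylor
term embeds into a monad that distributes.
\end{abstract}

\section{Introduction}

A distributive law $ST\to TS$ makes the composite of two monads a
monad~\cite{Beck}. When $T$ models nondeterminism, such a law exists if $S$ is
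presented by linear equations~\cite{MM}, and it does not exist if $S$ models
probabilistic choice, by an argument of Plotkin~\cite{VW}. That argument has
grown into a collection of \emph{no-go theorems}~\cite{DN,KS,Sal,ZM}, each of
which extracts a contradiction from particular equations of~$S$. The question
behind all of them is: \emph{which equations make a distributive law impossible?}

The difficulty is that the law is unknown. Goncharov, Hofmann, Nora, Schr\"oder
and Wild~\cite{GHNSW} removed this difficulty for accessible functors and the
full powerset monad~$\Pow$, by proving that the Barr extension is then the only
candidate. They also found other laws for non-accessible functors. Over the
finite powerset monad $\Pfin$, such additional laws occur already for finitary
functors.

Our main result (Theorem~\ref{thm:main}) answers the question for both $\Pfin$
and~$\Pow$. We show that every distributive law determines how often each term
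uses each variable, and that these numbers compose under substitution just as
numbers of occurrences do. It follows that a set of equations excludes all laws
over $\Pfin$ exactly when it cannot be balanced by weights in $\N$, and all laws
over $\Pow$ exactly when it cannot be balanced by weights in $\N\cup\{\infty\}$.
For finite sets of equations, the first property is undecidable and the second is
decidable. For theories whose generating operations have units, we deduce that a
law exists only if the theory is linear, and that it is then unique.

Our second group of results concerns other monads $T$. Among idempotent
conditions that projections fail to satisfy, the existence of a \emph{Taylor
term} is the weakest~\cite{Taylor}. We prove that it already excludes
distributive laws over probability distributions, quantale-valued subsets, lists
and multisets (Corollary~\ref{cor:taylor}). In the other direction, every
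finitary affine monad without a Taylor term is a submonad of one that distributes
over probability distributions (Theorem~\ref{thm:embed}). This includes monads,
such as the reader monad, that have no such law themselves.

\paragraph{Related work.}
Gautam~\cite{Gautam} characterized the equations that are preserved when
operations are extended to subsets \emph{pointwise}. Canonical laws of this kind
are studied in~\cite{MM,PRSW} and, most recently, by Fujii et al.~\cite{FTMH},
who point out that the failure of their construction leaves open whether some
other law exists. Blumensath~\cite{Blu} relates linearity to the existence of
laws for monads of trees. Our main theorem is a counterpart of Gautam's for
arbitrary laws and arbitrary monads on sets. The idea of probing a law by copying
variables, in particular along codiagonals, is taken from~\cite{GHNSW}. Infinite
multiplicities appear in the relational semantics of linear logic~\cite{CES}.

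Klin and Salamanca~\cite{KS} extend Plotkin's argument to pointed functors that
preserve preimages. Zwart and Marsden~\cite{ZM} prove several families of no-go
theorems and a uniqueness theorem, in which equations are combined with
conditions on the variables that may occur in equal terms. Salamanca~\cite{Sal}
treats lattices. Section~\ref{sec:taylor} starts from Plotkin's use of
idempotence and naturality, but needs no such side conditions on~$S$. Its key
lemma is modelled on Arrow's theorem~\cite{Arrow}.

\section{Preliminaries}

All functors and monads are on the category of sets, and
$n=\{0,\dots,n-1\}$. A monad $S$ \emph{distributes over} a monad $T$ if there is
a natural transformation $\lambda\colon ST\to TS$ such that
\begin{align}
 \lambda\cdot S\eta^T&=\eta^TS, &
 \lambda\cdot\eta^ST&=T\eta^S,\label{eq:units}\\
 \lambda\cdot S\mu^T&=\mu^TS\cdot T\lambda\cdot\lambda T, &
 \lambda\cdot\mu^ST&=T\mu^S\cdot\lambda S\cdot S\lambda.\notag
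\end{align}
Equivalently, $T$ lifts to a monad on the category of $S$-algebras~\cite{Beck}.
A law $\lambda$ induces an endofunctor $E$ of the Kleisli category of $T$, given
by $Ek=\lambda\cdot Sk$. It agrees with $S$ on functions, and it makes $\eta^S$
and $\mu^S$ natural in Kleisli morphisms.

\paragraph{Theories and obstructions.}
For $g\in SI$ and a family $h\colon I\to SX$, we write $g\sub{h}=\mu(Sh(g))$ for
the result of substitution. A monad is \emph{nontrivial} if its unit is
injective. A \emph{clone morphism} $S\to S'$ is a family of maps $SX\to S'X$, for
finite $X$, that preserves units and substitution. Such a family is natural, and
for finitary $S$ it is the same thing as a monad morphism.

A \emph{theory} $\Sigma$ is a set of equations over a finitary signature. A monad
$S$ \emph{interprets} $\Sigma$ if the $n$-ary symbols can be assigned elements of
$Sn$ so that all equations of $\Sigma$ hold. Interpretations can be composed with
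clone morphisms.

\begin{defn}
A theory is an \emph{obstruction} for $T$ if no nontrivial monad that interprets
it distributes over $T$.
\end{defn}

\paragraph{Weights.}
Let $R$ be one of the semirings $\N$ and $\Nbar=\N\cup\{\infty\}$, where
$0\cdot\infty=0$. An \emph{$R$-weighting} assigns a vector $w_\sigma\in R^n$ to
every $n$-ary symbol $\sigma$. The weight of a term is the $R$-valued function on
variables defined by
\[
 |x|=\delta_x,\qquad
 |\sigma(t_0,\dots,t_{n-1})|=\textstyle\sum_i w_\sigma(i)\,|t_i|,
\]
where $\delta_x$ is the indicator function of $x$. A theory is
\emph{$R$-balanceable} if some $R$-weighting gives the same weight to the two
sides of each of its equations.

\begin{example}\label{ex:multisets}
Let $MX$ and $\Mbar X$ consist of the finite and the countable families in~$X$,
respectively, up to bijective reindexing. These are the monads of finite and
countable \emph{multisets}. For finite $X$ we have $MX=\N^X$ and
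$\Mbar X=\Nbar^X$, with $g\sub{h}=\sum_ig(i)h_i$. Thus $M$ interprets exactly the
$\N$-balanceable theories, and $\Mbar$ interprets exactly the
$\Nbar$-balanceable ones. The formula
\[
 \lambda[A_j]_{j\in J}=\{[a_j]_{j\in J}\mid a_j\in A_j\text{ for all }j\}
\]
defines laws of $M$ over $\Pfin$ and of $\Mbar$ over $\Pow$. Naturality and the
four axioms follow by choosing elements index by index.
\end{example}

\paragraph{Relations.}
Kleisli morphisms of $\Pow$ are relations, and those of $\Pfin$ are finitely
branching relations. We write $r(x)$ for the set of successors of $x$, $\dom r$
for the set of points that have a successor, $r^\circ$ for the converse, and
$\Delta_U$ for the partial identity on a subset $U$. Composition is written from
right to left.

\section{\dots\ It Is Imbalance}\label{sec:count}

Throughout this section, $S$ is an arbitrary monad with a distributive law over
$\Pow$ or $\Pfin$, and $E$ is the induced functor. In the second case, all
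relations are finitely branching. Naturality of $\eta$ and $\mu$ gives
\begin{equation}\label{eq:natural}
 Er(\eta x)=\eta[r(x)],\qquad
 Er(g\sub{h})=\mu\bigl[E(Er\cdot h)(g)\bigr].
\end{equation}
The plan is to offer an element of $SX$ several copies of each variable, delete
some of the copies, and observe whether the result is empty. This will reveal how
many copies are in use.

\begin{defn}
A \emph{cover} is a surjection $e\colon Y\to X$, required to have finite fibres in
the case of $\Pfin$. The \emph{lifts} of $a\in SX$ along $e$ are the elements of
$L_e(a)=E(e^\circ)(a)$. We say that $a$ \emph{survives} on $U\subseteq X$ if
$E\Delta_U(a)\neq\varnothing$.
\end{defn}

\begin{lemma}\label{lem:basic}
Let $a\in SX$, and let $e\colon Y\to X$ and $p\colon Z\to Y$ be covers.
\begin{enumerate}
\item The set $L_e(a)$ is nonempty, and $Se(b)=a$ for all $b\in L_e(a)$.
\item We have $L_{ep}(a)=\bigcup_{b\in L_e(a)}L_p(b)$ and $Sp[L_{ep}(a)]=L_e(a)$.
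\item If $e$ is the pullback of a cover $e'\colon Y'\to X'$ along
 $f\colon X\to X'$, with second projection $f'\colon Y\to Y'$, then
 $Sf'[L_e(a)]=L_{e'}(Sf(a))$.
\item We have $Er(a)\ne\varnothing$ iff $a$ survives on $\dom r$. In particular,
 $Sf(a)$ survives on $U$ iff $a$ survives on $f^{-1}U$. Survival passes to
 supersets.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first three items, apply $E$ to the identities $ee^\circ=\id$,
$(ep)^\circ=p^\circ e^\circ$ and $f'e^\circ=e'^\circ f$. For the last, apply $E$
to ${!}\cdot r={!}\cdot\Delta_{\dom r}$, where $!$ denotes the map to~$1$, and use
that $E!=S!$ is a total function. Finally, $\Delta_U=\Delta_U\Delta_V$ whenever
$U\subseteq V$. \qed
\end{proof}

\begin{defn}
For $A\subseteq X$, let $\nabla_A\colon X+A\to X$ be the cover given by the two
inclusions. The set $A$ is \emph{inert} for $a\in SX$ if every lift of $a$ along
$\nabla_A$ survives on the first summand $X$.
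\end{defn}

\begin{lemma}\label{lem:inert}
Let $a\in SX$.
\begin{enumerate}
\item Let $e\colon Y\to X$ be a cover, and let $V\subseteq Y$ satisfy $e[V]=X$.
 Then all lifts of $a$ along $e$ survive on $V$ iff $e[Y\setminus V]$ is inert
 for $a$.
\item A set $A$ is inert for $Sf(a)$ iff $f^{-1}A$ is inert for $a$.
\item If $a$ survives on $X\setminus A$, then $A$ is inert for $a$.
\item The inert sets of $a$ are closed under subsets and finite unions.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Put $A=e[Y\setminus V]$. Let $p\colon Y\to X+A$ send $y$ to $e(y)$, taken in
the first summand if $y\in V$ and in the second otherwise. Then $p$ is a cover,
$\nabla_Ap=e$, and $p^{-1}X=V$. Apply Lemma~\ref{lem:basic}(2,4).

2. The pullback of $\nabla_A$ along $f$ is $\nabla_{f^{-1}A}$. Apply
Lemma~\ref{lem:basic}(3,4).

3. A lift along $\nabla_A$ projects to $a$. So it survives on
$\nabla_A^{-1}(X\setminus A)$, which is contained in the first summand.

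4. The empty set is inert by~(3). If $A$ is inert and $B\subseteq A$, then $B$ is
inert by~(1), applied to $\nabla_A$ and $V=X+(A\setminus B)$. It remains to treat
the union of disjoint inert sets $A$ and $B$. Factor $\nabla_{A\cup B}$ as
\[
 X+A+B\xrightarrow{\ \nabla_B\ }X+A\xrightarrow{\ \nabla_A\ }X,
\]
and let $i\colon X\to X+A$ and $j\colon X+A\to X+A+B$ be the inclusions. A lift
$c$ of $a$ along the composite is a lift along $\nabla_B$ of some
$b\in L_{\nabla_A}(a)$. By~(2), $B$ is inert for $b$, so $E(j^\circ)(c)$ is
nonempty. This set is contained in $E(j^\circ\nabla_B^\circ)(b)=\{b\}$. Hence
$E(i^\circ j^\circ)(c)=E(i^\circ)(b)$, which is nonempty because $A$ is inert.
Thus $c$ survives on~$X$. \qed
\end{proof}

For finite $X$, each $a\in SX$ therefore has a largest inert set. We call its
complement $\act(a)$ the set of \emph{active} points. For maps $f$ between finite
sets, Lemma~\ref{lem:inert}(2) and~\eqref{eq:natural} give
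\begin{equation}\label{eq:act}
 \act(Sf(a))=f[\act(a)],\qquad
 L_e(\eta x)=\eta[e^{-1}x],\qquad
 \act(\eta x)=\{x\}.
\end{equation}
For a cover $e$ between finite sets, put
$\Act_e(a)=\{\act(b)\mid b\in L_e(a)\}$. We next describe how these notions
behave under substitution.

\begin{lemma}\label{lem:subst}
Let $g\in SI$ and $h\colon I\to SX$, and let $e\colon Y\to X$ be a cover.
\begin{enumerate}
\item Let $R=\{(i,b)\mid b\in L_e(h_i)\}$, with projections $q\colon R\to I$ and
 $k\colon R\to SY$. Then $q$ is a cover, and
 $L_e(g\sub{h})=\{c\sub{k}\mid c\in L_q(g)\}$.
\item A set $A\subseteq X$ is inert for $g\sub{h}$ iff
 $\{i\mid A\text{ is not inert for }h_i\}$ is inert for~$g$.
\item Let $I,X,Y$ be finite, and let $z\colon Z\to I$ be the projection from the
 finite set $Z=\{(i,B)\mid B\in\Act_e(h_i)\}$. Then
 \[
  \Act_e(g\sub{h})=
  \Bigl\{\textstyle\bigcup_{(i,B)\in C}B\Bigm| C\in\Act_z(g)\Bigr\}.
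 \]
\end{enumerate}
\end{lemma}
\begin{proof}
1. The fibres of $q$ are nonempty, and they are finite in the case of $\Pfin$.
Since $E(e^\circ)\cdot h=kq^\circ$, the claim follows from~\eqref{eq:natural}.

2. Take $e=\nabla_A$ in~(1), and let $V$ consist of those $(i,b)\in R$ for which
$b$ survives on the first summand $X$. By~\eqref{eq:natural} and
Lemma~\ref{lem:basic}(4), $c\sub{k}$ survives on $X$ iff $c$ survives on
$\dom(E\Delta_X\cdot k)=V$. The relation $\Delta_X\nabla_A^\circ$ is a total
function, so every $h_i$ has a lift that survives on $X$. Hence $q[V]=I$. Moreover,
$q[R\setminus V]$ is the set of those $i$ for which $A$ is not inert for $h_i$.
Now apply Lemma~\ref{lem:inert}(1).

3. The map $p\colon R\to Z$, $(i,b)\mapsto(i,\act(b))$, is a cover with $zp=q$.
Let $c\in L_q(g)$. By~(2), $y$ is active in $c\sub{k}$ iff
$\{(i,b)\mid y\in\act(b)\}$ is not inert for~$c$. By Lemma~\ref{lem:inert}(2),
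this holds iff $\{(i,B)\mid y\in B\}$ meets $\act(Sp(c))$. Finally, $Sp(c)$ ranges
over $L_z(g)$ by Lemma~\ref{lem:basic}(2). \qed
\end{proof}

From here until Theorem~\ref{thm:main}, \emph{all sets of variables and all
domains of covers are finite}. The next lemma lets us combine lifts and move their
active points.

\begin{lemma}\label{lem:move}
Let $a\in SX$.
\begin{enumerate}
\item \emph{(Amalgamation.)} For finitely many lifts $b_j\in L_{e_j}(a)$, there
 are a lift $b\in L_e(a)$ and covers $p_j$ such that $e_jp_j=e$ and
 $Sp_j(b)=b_j$ for all $j$.
\item \emph{(Placement.)} Let $e\colon Y\to X$ and $e'\colon Y'\to X$ be covers,
 let $f\colon Y\to Y'$ be any map with $e'f=e$, and let $b\in L_e(a)$. Then there
 are $c\in SW$ and maps $\psi,\psi'\colon W\to Y'$ that agree on $\act(c)$, such
 that
 \[
  S\psi(c)=Sf(b)\qquad\text{and}\qquad b':=S\psi'(c)\in L_{e'}(a).
 \]
 In particular, $\act(b')=f[\act(b)]$.
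\end{enumerate}
\end{lemma}
\begin{proof}
1. By induction, it suffices to consider two lifts. Let $p_1,p_2$ be the
projections from the pullback of $e_1,e_2$. By Lemma~\ref{lem:basic}(1,3), we have
$Sp_2[L_{p_1}(b_1)]=L_{e_2}(a)$. Choose $b\in L_{p_1}(b_1)$ with $Sp_2(b)=b_2$.

2. Let $W=Y\times(\{*\}+Y')$, with projection $\pi\colon W\to Y$. As
$\Delta_{Y\times\{*\}}\pi^\circ$ is a total function, some $c\in L_\pi(b)$
survives on $Y\times\{*\}$. Then $\act(c)\subseteq Y\times\{*\}$ by
Lemma~\ref{lem:inert}(3). Put $\psi=f\pi$. Put $\psi'(y,y')=y'$ if $y'\in Y'$ and
$e'(y')=e(y)$, and let $\psi'$ agree with $\psi$ elsewhere. Then $\psi'$ is
surjective and $e'\psi'=e\pi$. Since $c\in L_{e\pi}(a)$,
Lemma~\ref{lem:basic}(2) gives $S\psi'(c)\in L_{e'}(a)$. \qed
\end{proof}

We can now count. The \emph{usage} of $x\in X$ in $a\in SX$ is
\[
 u_a(x)=\sup\bigl\{|B\cap e^{-1}x|\bigm| e\text{ a cover of }X,\
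 B\in\Act_e(a)\bigr\}\in\Nbar .
\]
By~\eqref{eq:act}, $u_a$ vanishes outside $\act(a)$.

\begin{proposition}\label{prop:usage}
The maps $a\mapsto u_a$ form a clone morphism $S\to\Mbar$.
\end{proposition}
\begin{proof}
We have $u_{\eta x}=\delta_x$ by~\eqref{eq:act}. It remains to show that
\[
 u_{g\sub{h}}(x)=\textstyle\sum_iu_g(i)\,u_{h_i}(x).
\]
For $\le$, use Lemma~\ref{lem:subst}(3): a set $C\in\Act_z(g)$ has at most
$u_g(i)$ members $(i,B)$ above $i$, and each such $B$ has at most $u_{h_i}(x)$
points above $x$.

For $\ge$, take natural numbers $r_i\le u_g(i)$ and $s_i\le u_{h_i}(x)$. Let $K$
be the disjoint union of sets $K_{ij}$ of size $s_i$, for $i\in I$ and $j<r_i$.
Let $e\colon X+K\to X$ be the identity on $X$ and send $K$ to $x$. Each $h_i$ has
a lift with at least $s_i$ active points above $x$. So, by placement, there are
sets $B_{ij}\in\Act_e(h_i)$ with $K_{ij}\subseteq B_{ij}$.

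By amalgamation and~\eqref{eq:act}, $g$ has a single lift with at least $r_i$
active points above every $i$. By placement, some $C\in\Act_z(g)$ contains all the
pairs $(i,B_{ij})$. Lemma~\ref{lem:subst}(3) now yields a member of
$\Act_e(g\sub{h})$ that contains $K$. Hence
$u_{g\sub{h}}(x)\ge|K|=\sum_ir_is_i$. \qed
\end{proof}

In particular $u_{Sf(a)}=f_*u_a$, where $f_*$ sums over the fibres of $f$. Since
$u_c$ vanishes outside $\act(c)$, the lift $b'$ obtained by placement satisfies
\begin{equation}\label{eq:place}
 u_{b'}=\psi'_*u_c=\psi_*u_c=f_*u_b .
\end{equation}
Usage can be infinite even over $\Pfin$, and there is no semiring morphism
$\Nbar\to\N$. To obtain finite weights, we count a second time. Call a point $y$
\emph{linear} in $b$ if $u_b(y)=1$. Let $\ell_a(x)$ be the supremum, over all
lifts $b$ of $a$ along all covers, of the number of linear points of $b$
above~$x$.

\begin{proposition}\label{prop:linear}
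For a law over $\Pfin$, the maps $a\mapsto\ell_a$ form a clone morphism $S\to M$.
\end{proposition}
\begin{proof}
We first show that $\ell_a(x)$ is finite. Suppose that a lift of $a$ has $n$
linear points above $x$. Place it in $X+\{x\}$ by sending these points to the
second summand and all others to the first. By~\eqref{eq:place}, we get a lift
along $\nabla_{\{x\}}$ in which the extra copy of $x$ has usage $n$. There are
only finitely many lifts along $\nabla_{\{x\}}$, so $n$ is bounded.

Clearly $\ell_{\eta x}=\delta_x$. Consider $g\sub{h}$, fix $x$, and put
$r_i=\ell_g(i)$ and $s_i=\ell_{h_i}(x)$. The set $R$ in Lemma~\ref{lem:subst}(1)
is now finite. So Proposition~\ref{prop:usage} gives, for every lift $c\sub{k}$
of $g\sub{h}$,
\begin{equation}\label{eq:sum}
 u_{c\sub{k}}(y)=\textstyle\sum_{(i,b)\in R}u_c(i,b)\,u_b(y).
\end{equation}
If this sum is $1$, then there is a linear point $(i,b)$ of $c$ such that $y$ is
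linear in~$b$. Therefore $\ell_{g\sub{h}}(x)\le\sum_ir_is_i$.

For the converse, define $e\colon X+K\to X$ from $r_i$ and $s_i$ as in the
preceding proof. By placement and~\eqref{eq:place}, there are lifts
$b_{ij},b_i\in L_e(h_i)$ such that, on $K$, the function $u_{b_{ij}}$ is the
indicator of $K_{ij}$ and $u_{b_i}$ is zero.

Whenever $b=Sp(b'')$, we have $u_b=p_*u_{b''}$, so every linear point of $b$ has a
linear point of $b''$ above it. Hence amalgamation gives a single lift of $g$ with
$r_i$ linear points above every $i$. Place it in $R$ by sending the $j$-th of
these points to $(i,b_{ij})$ and all other points above $i$ to $(i,b_i)$. For the
resulting $c\in L_q(g)$ and every $y\in K$, equations~\eqref{eq:place}
and~\eqref{eq:sum} give $u_{c\sub{k}}(y)=\sum_{i,j}u_{b_{ij}}(y)=1$. Thus
$\ell_{g\sub{h}}(x)\ge|K|=\sum_ir_is_i$. \qed
\end{proof}

This proves our main result.

\begin{theorem}\label{thm:main}
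\begin{enumerate}
\item Every monad that distributes over $\Pfin$ has a clone morphism to $M$.
 A theory is an obstruction for $\Pfin$ if and only if it is not
 $\N$-balanceable.
\item Every monad that distributes over $\Pow$ has a clone morphism to $\Mbar$.
 A theory is an obstruction for $\Pow$ if and only if it is not
 $\Nbar$-balanceable.
\end{enumerate}
\end{theorem}
\begin{proof}
The morphisms are those of Propositions~\ref{prop:linear} and~\ref{prop:usage}.
Composing an interpretation with them yields a balancing weighting. Conversely, by
Example~\ref{ex:multisets}, a balanceable theory is interpreted by the nontrivial
monad $M$ or $\Mbar$, which has the required law. \qed
\end{proof}

\begin{example}
The unit laws of a monoid force its multiplication to have weights $(1,1)$. The
following theories are obstructions for both $\Pow$ and $\Pfin$. So they exclude a
law in every nontrivial monad that interprets them, whatever further operations
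and equations it has.
\begin{enumerate}
\item Groups: $x\cdot x^{-1}=1$ requires $1+w=0$.
\item Semirings: $x(y+z)=xy+xz$ requires $1=2$.
\item Pairing: $l(p(x,y))=x$ forces the weights $(1,0)$ on $p$, while
 $r(p(x,y))=y$ forces $(0,1)$.
\item The combinator law $(\mathsf K\cdot x)\cdot y=x$: weights $(a,b)$ for
 application must satisfy $ab=1$ and $b=0$.
\end{enumerate}
Monoids with an operation satisfying $x^\omega=x\cdot x^\omega$ require $w=1+w$.
This theory is an obstruction for $\Pfin$ but not for $\Pow$.
\end{example}

\begin{corollary}
It is undecidable whether a finite theory is an obstruction for $\Pfin$. It is
decidable whether a finite theory is an obstruction for $\Pow$.
\end{corollary}
\begin{proof}
Add $k$ unary symbols to the theory of monoids. Every polynomial over $\N$ in the
weights of these symbols is the weight of a unary term. So one further equation
expresses an arbitrary Diophantine equation, and solvability of such equations in
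$\N$ is undecidable~\cite{Mat}.

Balancing a finite theory over $\Nbar$ means solving finitely many equations
between polynomials over $\N$, say in $k$ unknowns. Put $B_0=0$, and compute
$B_{t+1}$ greater than $B_t$ and than the values of all these polynomials at
$(B_t,\dots,B_t)$. For any solution, some interval $(B_t,B_{t+1}]$ with $t\le k$
contains none of its entries. Replace all entries above $B_{t+1}$ by $\infty$.
A polynomial with a nonvanishing monomial that involves a replaced entry had a
value above $B_{t+1}$, and now has the value $\infty$. Every other polynomial
keeps its value, which is below $B_{t+1}$. So we still have a solution, and it
suffices to search $\{0,\dots,B_k,\infty\}^k$. \qed
\end{proof}

When the weights are forced to be $1$, we can say exactly which monads distribute.
An operation \emph{has units} if, for each argument place, the other places can be
filled with closed terms so that the identity operation results. A term is
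\emph{linear} if each variable of its context occurs exactly once, and an equation
is linear if both sides are linear in the same context.

\begin{corollary}
Let $S$ be a finitary monad generated by constants and operations that have
units. Then $S$ distributes over $\Pow$, or over $\Pfin$, if and only if it is
presented by linear equations in these generators. The law is then unique.
\end{corollary}
\begin{proof}
A monad presented by linear equations has the pointwise law~\cite{Gautam,MM}.
Conversely, fix any law. The units force each generator to have usage $1$ in each
argument. Hence usage counts occurrences, and terms that are equal in $S$ contain
each variable equally often.

Let $t\in Sn$ be linear, and let $e\colon Y\to n$ be a cover, possibly with
infinite fibres. A lift $b$ satisfies $Se(b)=t$, so it contains exactly one
variable from each fibre. Thus $b=Ss(t)$ for a section $s$ of $e$. All sections
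occur, because $L_e(t)$ is nonempty and, by Lemma~\ref{lem:basic}(2), closed under
permutations within fibres. By Lemma~\ref{lem:inert}(3), $t$ survives on no proper
subset of $n$. Every total relation is the converse of a cover followed by a
function, so we obtain for all relations $r$
\[
 Er(t)=\{Sf(t)\mid f\text{ a function contained in }r\}.
\]
Every term is a renaming of a linear term, so this formula determines $E$.

Finally, let $Sf(t)=Sf'(t')$ in $SX$, where $t\in Sn$ and $t'\in Sn'$ are linear.
If $n=0$, then $n'=0$ and the equation is linear. Otherwise, lift both sides along
$X\times n\to X$. The lift of the left side with the distinct variables $(f(i),i)$
equals some lift of the right side. By counting occurrences, this equation is
linear, and the given equation is an instance of it. \qed
\end{proof}

\section{\dots\ And Elsewhere, the Lack of a Dictator}\label{sec:taylor}

The preceding section uses that union is idempotent and has a unit. The monad
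$\Dist$ of finitely supported probability distributions has no analogue of the
empty set, and concatenation of lists is not idempotent. For these monads we
determine the obstructions among \emph{idempotent} theories, in which every symbol
satisfies $\sigma(x,\dots,x)=x$.

Let $(F,\eta)$ be a pointed functor. An element $g\in FX$ is \emph{idempotent} if
$F!(g)=\eta(*)$ in $F1$. These elements form a subfunctor $F_{\id}$, which is a
submonad if $F$ is a monad. A monad is \emph{affine} if all its elements are
idempotent.

\begin{defn}
A \emph{support} for $F$ is a natural transformation, defined on finite sets, from
$F_{\id}$ to the nonempty powerset functor. A \emph{dictator} is a support whose
values are singletons. A \emph{Taylor term} is an element $p\in F_{\id}(m)$, with
$m\ge1$, such that for every $j\in m$ there are maps
$\alpha^j_0,\alpha^j_1\colon m\to2$ with
\[
 \alpha^j_0(j)=0,\qquad\alpha^j_1(j)=1,\qquad F\alpha^j_0(p)=F\alpha^j_1(p).
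\]
\end{defn}

By naturality, every support sends $\eta(x)$ to $\{x\}$, and a Taylor term
excludes a dictator. Taylor's theorem~\cite{Taylor} states that if a monad $S$ has
no Taylor term, then there is a clone morphism $S_{\id}\to\Id$. Commutative
idempotent binary operations, majority operations and Maltsev operations are all
Taylor terms.

\begin{example}\label{ex:T}
The following monads have a commutative idempotent binary operation and an evident
support: $\Pow$, $\Pfin$ and their nonempty variants; distributions,
subdistributions and finitely supported measures; nonempty finitely generated
convex sets of distributions; and the $\mathcal V$-valued powerset monad, for
every nontrivial unital quantale $\mathcal V$.
\end{example}

Fix a monad $T$ with a Taylor term $p\in Tm$. Let $\Omega=m\times m$, and let
$t\in T_{\id}\Omega$ be the result of substituting $T(j,-)(p)$ for the $j$-th
variable of $p$, for each $j$. For finite $n\ge1$, a \emph{profile} is a map
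$h\colon n\times\Omega\to Y$ into a finite set such that $T(h(i,-))(t)$ is
independent of $i$. Profiles are closed under postcomposition. A \emph{rule}
assigns an outcome $\varphi(h)\in Y$ to every profile, so that
$\varphi(fh)=f(\varphi(h))$ for all maps $f$.

\begin{lemma}\label{lem:arrow}
Let $\varphi$ be a rule, let $o=(o_1,o_2)=\varphi(\pr_\Omega)$, and put
$h_\gamma(i,j,k)=\alpha^{o_1}_{\gamma_i}(j)$ for $\gamma\in2^n$. The maps
$h_\gamma$ are profiles, and there is a unique $d\in n$ such that
$\varphi(h_\gamma)=\gamma_d$ for all $\gamma$.
\end{lemma}
\begin{proof}
Write $\alpha_b=\alpha^{o_1}_b$, $\beta_b=\alpha^{o_2}_b$ and
$q=T\beta_0(p)=T\beta_1(p)$. Let $c\colon n\times m\to C$ be a map into a finite
set such that $v=T(c(i,-))(p)$ is independent of $i$. Let
$(\varepsilon^x)_{x\in C}$ be a family in $2^n$. Then
\[
 H(i,j,k)=\Bigl(c(i,j),\ \beta_{\varepsilon^{c(i,j)}_i}(k)\Bigr)
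\]
is a profile, because $T(H(i,-))(t)$ arises from $v$ by substituting $T(x,-)(q)$
for each $x\in C$. Taking components of suitable such $H$ shows that we may define
\[
 \varphi_1(\gamma)=\varphi(h_\gamma),\qquad
 \varphi_2(\varepsilon)=\varphi\bigl((i,j,k)\mapsto\beta_{\varepsilon_i}(k)\bigr).
\]
Let $x=\varphi(\pr_1H)$. We claim that
\begin{equation}\label{eq:two}
 \varphi(\pr_2H)=\varphi_2(\varepsilon^x).
\end{equation}
Let $H'$ be defined like $H$, from the constant family with value $\varepsilon^x$.
Then $\varphi(H)=(x,\varphi(\pr_2H))$ and
$\varphi(H')=(x,\varphi_2(\varepsilon^x))$. The profiles $H$ and $H'$ become equal
when all points outside $\{x\}\times2$ are identified. This proves the claim.

Now fix $\gamma,\varepsilon^0,\varepsilon^1\in2^n$, and apply~\eqref{eq:two}
twice. First take $C=2$, $c(i,j)=\alpha_{\gamma_i}(j)$ and the family
$(\varepsilon^0,\varepsilon^1)$. Here $x=\varphi_1(\gamma)$. Then take $C=m$,
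$c(i,j)=j$ and the family whose $j$-th member is
$(\varepsilon_i^{\alpha_{\gamma_i}(j)})_{i\in n}$. Here $x=o_1$. The map $\pr_2H$
is the same in both cases, and $\alpha_{\gamma_i}(o_1)=\gamma_i$. Therefore
\[
 \varphi_2\bigl(\varepsilon^{\varphi_1(\gamma)}\bigr)
 =\varphi_2\bigl((\varepsilon_i^{\gamma_i})_{i\in n}\bigr).
\]
On the constant tuple $b$, the map $\varphi_2$ takes the value $\beta_b(o_2)=b$.
Choosing $\varepsilon^0$ and $\varepsilon^1$ to be constantly $0$ and $1$ thus
gives $\varphi_1=\varphi_2$. So $\varphi_1\colon2^n\to2$ preserves the constants
and if-then-else. It is a Boolean homomorphism, and hence a projection. \qed
\end{proof}

\begin{theorem}\label{thm:dictator}
Let $T$ be a monad with a Taylor term and a support, and let $(F,\eta)$ be a
pointed functor with $\eta$ injective. If some natural transformation
$\lambda\colon FT\to TF$ satisfies the two unit laws~\eqref{eq:units}, then $F$
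has exactly one support, and it is a dictator.
\end{theorem}
\begin{proof}
For $w\in T_{\id}Z$, call $N\subseteq Z$ \emph{null} if $T\chi_N(w)\in T2$ has
support $\{0\}$, where $\chi_N$ is the characteristic function. Finitely many
characteristic functions factor through a common finite quotient of $Z$. So, by
naturality of the support, the null sets form a proper ideal. Also, $N$ is null
for $Tf(w)$ iff $f^{-1}N$ is null for~$w$.

Let $g\in F_{\id}(n)$. Injectivity of $\eta$ forces $n\ge1$. Define
$\tau\colon n\to T(n\times\Omega)$ by $\tau(i)=T(i,-)(t)$, and put
$w_g=\lambda(F\tau(g))\in TF(n\times\Omega)$. Since $t$ is idempotent,
$T\pr_n\cdot\tau=\eta^T$. For a profile $h\colon n\times\Omega\to Y$, the map
$Th\cdot\tau$ has a constant value $v$, so $F(Th\cdot\tau)(g)=\eta(v)$. The unit
laws now give
\[
 TF\pr_n(w_g)=\eta^T(g),\qquad TFh(w_g)=T\eta(v).
\]
In particular, $w_g$ is idempotent.

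Call $s\in F(n\times\Omega)$ \emph{good} if $F\pr_n(s)=g$ and $Fh(s)\in\eta[Y]$
for every profile $h\colon n\times\Omega\to Y$. By the displayed equations, each
of these conditions fails only on a null set. It suffices to test surjective
profiles, of which there are finitely many up to isomorphism. So all $s$ outside a
null set are good. A good $s$ determines a rule $\varphi_s$ by
$Fh(s)=\eta(\varphi_s(h))$, and hence an element $d(s)\in n$ by
Lemma~\ref{lem:arrow}.

Let $\sigma(g)$ be the set of those $i\in n$ for which
$\{s\text{ good}\mid d(s)=i\}$ is not null. This set is nonempty. For
$f\colon n\to n'$, we have $w_{Ff(g)}=TF(f\times\Omega)(w_g)$. If $s$ is good for
$g$, then $s'=F(f\times\Omega)(s)$ is good for $Ff(g)$, and
$\varphi_{s'}(h)=\varphi_s(h\cdot(f\times\Omega))$. These two rules have the same
point $o$, and $h_\gamma\cdot(f\times\Omega)=h_{\gamma f}$. Thus $d(s')=f(d(s))$.
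It follows that $\sigma(Ff(g))=f[\sigma(g)]$, so $\sigma$ is a support.

Finally, let $\sigma'$ be any support, and choose a good $s$ for $g$. This $s$ is
idempotent. From $F\pr_\Omega(s)=\eta(o)$ we get
$\sigma'(s)\subseteq n\times\{o\}$. Let $\gamma$ be the indicator of $d(s)$. Then
$Fh_\gamma(s)=\eta(1)$ and $h_\gamma(i,o)=\gamma_i$, so
$\sigma'(s)=\{(d(s),o)\}$. Projecting to $n$ gives $\sigma'(g)=\{d(s)\}$. \qed
\end{proof}

Because only the unit laws were used, the theorem also excludes monad structures
that do not come from distributive laws.

\begin{corollary}
Let $T$ be $\Pow$, $\Pfin$ or $\Dist$, and let $S$ be a nontrivial affine monad
with a Taylor term. Then the functor $TS$ carries no monad structure.
\end{corollary}
\begin{proof}
Natural transformations $\Id\to TS$ correspond to elements of $TS1\cong T1$. Apart
from $\eta^T\eta^S$, there is at most the constant $\varnothing$. This cannot be a
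unit, since a monad with a non-injective unit takes values of size at most one.
So the unit would be $\eta^T\eta^S$. As in~\cite{Beck,KS}, a multiplication $\mu$
would then yield a transformation $\mu\cdot\eta^TST\eta^S\colon ST\to TS$
satisfying~\eqref{eq:units}. This contradicts Theorem~\ref{thm:dictator}. \qed
\end{proof}

The case $\Pow\Dist$ is due to Dahlqvist and Neves~\cite{DN}. The corollary also
applies when $S$ is the monad of any nontrivial variety of lattices, or of affine
spaces over a nonzero ring.

Lists and multisets have no Taylor term. For them we use survival, as in
Section~\ref{sec:count}.

\begin{proposition}\label{prop:lists}
Let $T$ have a monad morphism to $M$, and a binary operation $+$ with a two-sided
unit $0$. Then every nontrivial monad $S$ that distributes over $T$ has a
dictator.
\end{proposition}
\begin{proof}
Let $E$ be the induced Kleisli functor, followed by the functor into the Kleisli
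category of $M$. The unit laws for $+$ force the morphism $T\to M$ to send $+$ to
multiset sum. Let $g\in S_{\id}(n)$. For $N\in\{2,4\}$, define
$k_N\colon n\to T(n\times N)$ by $k_N(i)=(i,0)+\dots+(i,N-1)$, bracketed to the
left. The Kleisli composite $\pr_Nk_N$ factors through ${!}\colon n\to1$. Hence
$E(\pr_Nk_N)(g)=\sum_{j<N}\eta(j)$, and so
\[
 Ek_N(g)=\textstyle\sum_{j<N}s^N_j,\qquad\text{where }S\pr_N(s^N_j)=\eta(j).
\]
For $c\in N^n$, let $p_c\colon n\times N\to Tn$ send $(i,c_i)$ to the variable $i$
and all other points to the unit of $+$. Then $p_ck_N$ is the identity, so
$\sum_jEp_c(s_j^N)$ is the singleton multiset $g$. Thus exactly one index
$j=\varphi_N(c)$ has $Ep_c(s_j^N)$ nonempty. If $c$ is constantly $j$, then
${!}\cdot p_c$ is $\pr_N$ followed by the morphism $N\to T1$ that keeps only $j$.
So $\varphi_N(c)=j$ in that case.

Let $c^0,c^1\in4^n$ satisfy $c^0_i<c^1_i$ for all $i$, and write
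$c^\varepsilon=(c_i^{\varepsilon_i})_{i\in n}$ for $\varepsilon\in2^n$. Let
$q\colon n\times4\to T(n\times2)$ send $(i,c^b_i)$ to $(i,b)$ and all other points
to the unit of $+$. Then $qk_4=k_2$ and $p_\varepsilon q=p_{c^\varepsilon}$. By the
first identity, each $s^2_b$ occurs in $Eq(s^4_j)$ for some $j$. By the second,
$\varphi_2(\varepsilon)=b$ then implies $\varphi_4(c^\varepsilon)=j$. So
$\varphi_4(c^\varepsilon)$ depends on $\varepsilon$ only through
$\varphi_2(\varepsilon)$.

Suppose that $\varphi_2$ is not the $i$-th projection, say
$\varphi_2(\varepsilon)=b\ne\varepsilon_i$. For $c\in\{1,2\}^n$, put $c^b=c$, and
let $c^{1-b}$ be constantly $3$ if $b=0$ and constantly $0$ if $b=1$. Comparing
$\varepsilon$ with the constant tuple $b$ gives
$\varphi_4(c)=\varphi_4(c^\varepsilon)$, and $c^\varepsilon$ does not depend on
$c_i$. So the restriction of $\varphi_4$ to $\{1,2\}^n$ is independent of the
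$i$-th coordinate. This restriction is not constant. Therefore $\varphi_2$ is the
projection to some $d(g)\in n$.

For $f\colon n\to n'$, we have $k_2f=(f\times2)k_2$ and
$p_\varepsilon(f\times2)=fp_{\varepsilon f}$. Hence $d(Sf(g))=f(d(g))$, and $d$ is
a dictator. \qed
\end{proof}

\begin{corollary}\label{cor:taylor}
Let $T$ be the list monad, the multiset monad, or a monad from
Example~\ref{ex:T}. No nontrivial monad with a Taylor term distributes over $T$.
An idempotent theory is an obstruction for $T$ if and only if it cannot be
satisfied by projections.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:dictator} and
Proposition~\ref{prop:lists}. By Taylor's theorem, an idempotent theory that is
interpreted by a monad without a Taylor term is interpreted by $\Id$, that is, by
projections. Conversely, $\Id$ distributes over every monad. \qed
\end{proof}

The last argument collapses all operations to projections. When $T$ is finitary
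and affine, no collapse is needed: it is enough to add operations.

\begin{theorem}\label{thm:embed}
Let $T$ be a finitary affine monad with a Taylor term and a support, for instance
$\Dist$. A nontrivial finitary affine monad $S$ is a submonad of a monad that
distributes over $T$ if and only if $S$ has no Taylor term.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{thm:dictator}. For sufficiency, Taylor's
theorem gives a monad morphism $d\colon S\to\Id$.

\emph{The larger monad.} Consider sets $A$ equipped with maps
$\theta_G\colon A\to A$, one for each $G\in STA$. Define $\xi\colon STA\to TA$ by
$\xi(G)=T\theta_G(dG)$, and impose the axioms
\begin{equation}\label{eq:axioms}
 \theta_{\eta^S(v)}=\id,\qquad
 \theta_{\mu^S(H)}=\theta_{S\xi(H)}\cdot\theta_{dH}
 \qquad(v\in TA,\ H\in SSTA).
\end{equation}
Homomorphisms are the maps $f$ with $f\theta_G=\theta_{STf(G)}f$. Since $S$ and
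$T$ are finitary, these structures form a variety, with an $(n+1)$-ary operation
for each element of $STn$. Let $S'$ be its monad.

\emph{The law.} Equip $TA$ with the maps $\theta'_G=T\theta_{S\mu^T(G)}$, for
$G\in STTA$. By naturality of $\mu^T$ and $d$, the associated map $\xi'$ satisfies
$\mu^T\xi'=\xi\cdot S\mu^T$. The first axiom for $\theta'$ is immediate. For the
second, let $H\in SSTTA$ and put $\bar H=SS\mu^T(H)$. Then
\[
 \theta'_{\mu^S(H)}=T\theta_{\mu^S(\bar H)}
 =T\theta_{S\xi(\bar H)}\cdot T\theta_{d\bar H}
 =\theta'_{S\xi'(H)}\cdot\theta'_{dH}.
\]
Naturality of $\mu^T$ shows that $Tf$ is a homomorphism whenever $f$ is. The
identities $\mu^T\cdot T\eta^T=\id$ and $\mu^T\cdot T\mu^T=\mu^T\cdot\mu^TT$ show
that $\eta^T$ and $\mu^T$ are homomorphisms. So $T$ lifts to the variety, and $S'$
distributes over $T$.

\emph{The morphism $S\to S'$.} The axioms make $\xi$ an $S$-algebra structure on
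$TA$: we have $\xi\eta^S=\id$, and
\[
 \xi(\mu^SH)=T\theta_{S\xi(H)}\bigl(T\theta_{dH}(ddH)\bigr)
 =T\theta_{S\xi(H)}\bigl(\xi(dH)\bigr)=\xi(S\xi(H)).
\]
The subset $\eta^T[A]$ is a subalgebra, and $\eta^T$ is injective because $T$ has
a support. This makes $A$ an $S$-algebra, functorially in homomorphisms. We obtain
a monad morphism $S\to S'$.

\emph{Injectivity.} It suffices to find an $S'$-algebra whose underlying
$S$-algebra is free on infinitely many generators. Choose an infinite cardinal
$\kappa$ with $|S\kappa|=\kappa$, and a set $A$ of size $\kappa$. The permutations
of $A$ act on $TA$. We claim that every orbit has size $\kappa$. Each $v\in TA$
comes from a finite nonempty set $B\subseteq A$, so its orbit has size at most
$\kappa$. Translates of $v$ that come from disjoint copies of $B$ are distinct,
since sending these copies to $0$ and $1$ sends the translates to $\eta^T(0)$ and
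$\eta^T(1)$. This proves the claim.

Let $O$ be the set of orbits, and choose a bijection $TA\cong O\times S\kappa$
over $O$. Make $O$ an $S$-algebra by means of $d$, and let $\zeta\colon STA\to TA$
be the product of this algebra with the free algebra $S\kappa$. Then $\zeta(G)$
and $dG$ always lie in the same orbit. For each $v\in TA$, choose a permutation
$\rho_v$ of $A$ that moves $v$ to a fixed representative of its orbit, and put
\[
 \theta_G=\rho_{\zeta(G)}^{-1}\cdot\rho_{dG}.
\]
Then $\xi=\zeta$. The first axiom in~\eqref{eq:axioms} is clear. In the second, the
two middle factors cancel because $d(S\zeta(H))=\zeta(dH)$, and the outer ones
give $\theta_{\mu^S(H)}$. Finally, $\eta^T[A]$ is a single orbit, so the
underlying $S$-algebra of $A$ is isomorphic to $S\kappa$. \qed
\end{proof}

\begin{example}
\begin{enumerate}
\item The reader monad $X\mapsto X^2$ and the monad of idempotent semigroups have
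 supports that are not dictators. So they do not distribute over $\Dist$. They
 have no Taylor term, so both embed into monads that do. Any no-go theorem over
 $\Dist$ that covers them must therefore have a hypothesis that can be destroyed
 by adding operations.
\item Neither hypothesis on $T$ can be dropped from Theorem~\ref{thm:dictator}.
 The identity monad has a support, and every monad distributes over it. The monad
 of vector spaces over $\mathbb F_2$ has the Taylor term $x+y+z$, and $\Pfin$
 distributes over it, with the monad of Boolean rings as composite.
\end{enumerate}
\end{example}

\section{Conclusions and Future Work}

A distributive law over a powerset monad forces a monad to count its variables,
and the failure of such a count is the only way in which finitary equations can
exclude a law. For distributions, lists, multisets and quantale-valued subsets, an
idempotent theory excludes a law exactly when projections do not satisfy it.

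These results classify obstructions. A particular monad can interpret no
obstruction and still have no law, as the reader monad shows over $\Dist$. Two
problems remain open. The first is to determine the non-idempotent obstructions
for distributions and for multisets. The second is to describe the submonads of
monads that distribute over $\Pfin$, where the empty set blocks the construction
of Theorem~\ref{thm:embed}.

\end{document}
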